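# On evolution along the Kodama vector field through the whole maximal development

Claude

*Autonomous unpublished manuscript*

**Abstract.** By evolving along the Kodama vector field, Rácz reduced the spherically symmetric Einstein–scalar field equations to a first order symmetric hyperbolic system. That system does not reach the trapped region. We prove that it can also break down at an untrapped sphere, and that no lapse prescribed in advance prevents this. We then let a transport equation along the ingoing light rays determine the length of the evolution vector. The new symmetric hyperbolic system has the same number of unknowns, and its maximal solution is the entire maximal future development, trapped region included. The potential and the size of the data are arbitrary. The essential assumptions are that, initially, the area radius increases outwards and no sphere is antitrapped. The slices are in general conical at the centre. For untrapped data we also construct a larger system with the same properties whose slices are smooth there.

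## 1 Introduction

Consider a spherically symmetric spacetime with line element

$$ds^2=g_{AB}\,dx^Adx^B+r^2d\Omega^2 .\tag{1.1}$$

The Kodama vector field [1] and the Misner–Sharp mass $m$ are given by

$$K^A=\epsilon^{AB}\partial_Br,\qquad f:=g^{AB}\partial_Ar\,\partial_Br=1-\frac{2m}{r},\tag{1.2}$$

with $K$ future directed at the centre. The field $K$ is tangent to the curves of constant $r$. It is timelike where $f>0$ and spacelike where $f<0$.

Rácz [2] took $r$ as a coordinate and $K$ as the time evolution vector field. For a massless scalar field he obtained a symmetric hyperbolic system for four unknowns, and for a self-interacting field one for five. He noted two limitations: the trapped region is not represented, and a denominator, $B+C$, might vanish. Csizmadia and Rácz [3] saw this gauge break down in simulations. They turned to a system with ten unknowns, in which $r$ is no longer a coordinate.

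Other gauges keep $r$ and enter the trapped region. Painlevé–Gullstrand slices [4, 5] and ingoing null slices [6, 7] are used together with radial integrations on each slice. The gauge closest to ours is the ingoing Eddington–Finkelstein slicing of Marsa and Choptuik [8]. They found it incompatible with the regularity conditions at the centre once matter arrives there. Double null coordinates cover the whole development [9], but give up both the coordinate $r$ and the Kodama direction.

We know of no earlier gauge with spacelike slices and the coordinate $r$ that is evolved by hyperbolic equations alone and is proved never to become singular. Theorems 4.1 and 4.2 provide one, and so remove both limitations of [2]. Theorem 5.1 also overcomes the obstruction at the centre met in [8]. The price is that $K$ has to be rescaled, and Proposition 3.1 shows that this is unavoidable.

## 2 Dynamical spacetimes with a self-interacting scalar field

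Let $V$ be any smooth function. The field equations are

$$G_{ab}=8\pi\left[\nabla_a\psi\nabla_b\psi-g_{ab}\left(\tfrac12\nabla^e\psi\nabla_e\psi+V(\psi)\right)\right],\qquad \nabla^e\nabla_e\psi=V'(\psi).\tag{2.1}$$

Smooth spherically symmetric data are given on $\Sigma\cong\mathbb R^3$. Let $\nu$ be the future unit normal of $\Sigma$ and $e$ its outward radial unit tangent. Write $\dot r=\nu r$ and $r'=er$, so that $f=r'^2-\dot r^2$ and $K=r'\nu-\dot re$ on $\Sigma$. We call the data *admissible* if

$$r'>0,\qquad \inf_\Sigma s>0,\qquad\text{where } s:=r'(r'-\dot r).\tag{2.2}$$

For asymptotically flat data $s\to1$ at infinity. Then (2.2) says only that $K$ is transverse to $\Sigma$ and that the ingoing expansion is negative. Trapped spheres are allowed. The data of [2] are *polar*, which means $\dot r=0$, and for them $s=f$.

By the theorem of Choquet-Bruhat and Geroch [10], the data have a maximal globally hyperbolic development, into which every other globally hyperbolic development embeds isometrically. Let $M$ be its part to the future of $\Sigma$. Let $\bar M=M/SO(3)$, and denote the centre by $\Gamma$.

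We use the standard description of $\bar M$ (see [9]). It has null coordinates $(u,v)$, with $v=-u=r$ on $\Sigma$ and $u=v$ on $\Gamma$, in which it is a relatively open past subset of the wedge $v\ge|u|$. Every ingoing ray, $v=\text{const}$, therefore starts on $\Sigma$. Every outgoing ray starts on $\Sigma\cup\Gamma$.

The Ricci tensor is non-negative on null vectors. As observed by Christodoulou (see [9, Proposition 1]), the Raychaudhuri equation then propagates $\partial_ur<0$ from $\Sigma$ to all of $\bar M$.

## 3 The field equations in a null frame

Since $\partial_ur<0$, there are unique future directed radial null fields, $n$ ingoing and $\ell$ outgoing, with $nr=-1$ and $g(\ell,n)=-1$. They satisfy

$$\ell r=\tfrac12f,\qquad K=\ell+\tfrac12fn .\tag{3.1}$$

Using the Hessian of the two-metric, put

$$\sigma_+=-\nabla^2r(\ell,\ell),\qquad \sigma_-=-\nabla^2r(n,n),\qquad \kappa=-\nabla^2r(\ell,n).$$

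The normalisation gives $\nabla_nn=-\sigma_-n$, $\nabla_\ell n=-\kappa n$, $\nabla_n\ell=\sigma_-\ell$ and $\nabla_\ell\ell=\kappa\ell$. Hence

$$[n,\ell]=\sigma_-\ell+\kappa n,\qquad nf=f\sigma_--2\kappa,\qquad \ell f=f\kappa-2\sigma_+,\tag{3.2}$$

and consequently

$$[n,K]=\sigma_-K,\qquad Kf=\tfrac12f^2\sigma_--2\sigma_+ .\tag{3.3}$$

These relations are purely geometric. Moreover $\sigma_+=\frac r2\mathrm{Ric}(\ell,\ell)$ and $\sigma_-=\frac r2\mathrm{Ric}(n,n)$.

With $P=\ell\psi$ and $Q=n\psi$, the $AB$ components of the Einstein equations are equivalent to

$$\sigma_+=4\pi rP^2,\qquad\sigma_-=4\pi rQ^2,\qquad \kappa=\frac{1-f}{2r}-4\pi rV .\tag{3.4}$$

The wave equation reads

$$nP-\sigma_-P=\ell Q+\kappa Q=Z,\qquad Z:=\frac{P-\frac12fQ}{r}-\frac12V'.\tag{3.5}$$

The time $\tau$ of [2] is defined by $K\tau=1$, with $\tau=0$ on a polar initial surface. The two-metric is $-B^{-1}(d\tau+C\,dr)^2+B\,dr^2$, where $B=1/f$, and $n\tau=B+C$. From (3.3) we recover two relations of [2]:

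$$K(B+C)=-\sigma_-,\qquad K(B-C)=4\sigma_+/f^2 .$$

Let $B_0$ be the initial value of $B$ at the same radius. Since $C=0$ initially, the second relation gives

$$B+C\le 2B-B_0 .\tag{3.6}$$

So the gauge has failed by the time $B$ has fallen, at some radius, to half its initial value. At $B+C=0$ the slice becomes null and the evolution equations of [2] are singular. The appendix shows that this does happen, and that the following more general statement holds.

**Proposition 3.1.** *Let $V=0$, and let $k(t,r)$ be any smooth positive function. There are smooth admissible polar data, with compactly supported scalar field, such that the solution of $Kt=k(t,r)$, $t|_\Sigma=0$, satisfies $nt=0$ at a sphere where $f>0$.*

The gauge of [2] is the case $k=1$.

## 4 The rescaled Kodama vector field as a time evolution vector field

Instead of prescribing $Kt$, we prescribe $nt$. Given $\delta>0$, fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $0$ on $(-\infty,\delta/2]$ and to $1$ on $[\delta,\infty)$. Put

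$$h(f)=\int_f^\infty\frac{\chi(\xi)}{\xi^2}\,d\xi .\tag{4.1}$$

Then $h$ is positive and non-increasing, and $fh\le1$. It equals $1/f$ for $f\ge\delta$, and it equals its maximum $h_0$ for $f\le\delta/2$. Our gauge condition is

$$nt=h(f).\tag{4.2}$$

This is an ordinary differential equation along the ingoing rays, so any smooth initial values determine a smooth $t$ on all of $\bar M$. For comparison, the slicing of [8] corresponds to $nt=1$.

Write $k=Kt$. Applying $[n,K]=\sigma_-K$ to $t$ gives $nk=\sigma_-k+h'Kf$. By (3.3) this is

$$nk=\sigma_-\left(k-\frac\chi2\right)+\frac{2\chi}{f^2}\,\sigma_+,\qquad \chi=\chi(f).\tag{4.3}$$

The quantity $\kappa$, which has no sign, does not appear. Both remaining terms are non-negative as long as $k\ge\frac12$. The function $h$ was chosen to achieve this.

**Lemma 4.1.** *Suppose that, on $\Sigma$, $k>\frac12$ and $w:=t+h_0r$ is strictly increasing outwards. Then $k$ is non-decreasing along $n$, and $nt$, $\ell t$ and $Kt$ are positive on $\bar M$. Furthermore, if $r(p)=r(p')$ and $v(p)<v(p')$, then $t(p)<t(p')$.*

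*Proof.* By (4.3), $n(k-\frac12)\ge\sigma_-(k-\frac12)$. So $k>\frac12$ everywhere, and then $nk\ge0$. Also $nt=h>0$ and $\ell t=k-\frac12fh\ge k-\frac12>0$.

If $u(p)\le u(p')$, then $p'$ lies in the causal future of $p$, and the last claim follows. Otherwise we join $p$ to $p'$ by the following path.

1. Follow the ingoing ray of $p$ to the past until it meets either the outgoing ray of $p'$ or $\Sigma$.
2. In the second case, move outwards along $\Sigma$ to the foot of the outgoing ray of $p'$.
3. Follow that ray to $p'$.

Because $h=h_0$ wherever $f\le0$, we have

$$nw=h-h_0\le0,\qquad \ell w=k+\tfrac12f(h_0-h)\ge k>0 .$$

Thus $w$ does not decrease on the first part of the path, and strictly increases on the other two. Hence $w(p)<w(p')$, which is the claim. ∎

Now choose $0<\delta\le\inf_\Sigma s$ and $t=0$ on $\Sigma$. There $n=(\nu-e)/(r'-\dot r)$, so $k=sh$. Where $f<\delta$ we have $h\ge1/\delta$, and so $k\ge1$. Where $f\ge\delta$ we have $k=s/f>\frac12$, because $2s-f=(r'-\dot r)^2>0$.

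The lemma therefore applies. Since $r$ is strictly monotone along each ingoing ray, it shows that the map $(t,r)$ is injective. This map is a local diffeomorphism because $(dt\wedge dr)(K,n)=-k\ne0$. Of the field equations, only $\sigma_\pm\ge0$ has been used, so we have proved the following.

**Theorem 4.1.** *Let $M$ be a smooth, spherically symmetric, globally hyperbolic future development of a surface $\Sigma\cong\mathbb R^3$ satisfying (2.2). Suppose that $\mathrm{Ric}\ge0$ on radial null vectors. Then $(t,r)$ maps $\bar M$ diffeomorphically onto a relatively open subset $D$ of the quadrant $\{t\ge0,\ r\ge0\}$. The level curves of $t$ are spacelike, and $\partial_t=K/k$ with $k>\frac12$.*

In these coordinates

$$n=h\,\partial_t-\partial_r,\qquad \ell=\left(k-\tfrac12fh\right)\partial_t+\tfrac12f\,\partial_r,\tag{4.4}$$

$$ds^2=-\frac f{k^2}(dt+h\,dr)^2+\frac2k(dt+h\,dr)\,dr+r^2d\Omega^2 .\tag{4.5}$$

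From now on let $\sigma_\pm$, $\kappa$ and $Z$ abbreviate the algebraic expressions in (3.4) and (3.5). The unknowns $(f,k,\psi,P,Q)$ obey

$$\begin{aligned}
(h\partial_t-\partial_r)f&=f\sigma_--2\kappa,\\
(h\partial_t-\partial_r)k&=\sigma_-\left(k-\tfrac12\chi\right)+2\chi f^{-2}\sigma_+,\\
(h\partial_t-\partial_r)\psi&=Q,\\
(h\partial_t-\partial_r)P&=\sigma_-P+Z,\\
\left[\left(k-\tfrac12fh\right)\partial_t+\tfrac12f\partial_r\right]Q&=-\kappa Q+Z .
\end{aligned}\tag{4.6}$$

The system is diagonal, with positive coefficients of $\partial_t$, so it is symmetric hyperbolic. Its characteristics are the radial light rays, and its coefficients are smooth across $f=0$. If $V=0$, then $\psi$ decouples and four unknowns remain.

It remains to show that solving (4.6) is the same as solving (2.1). Let $D'$ be a relatively open subset of the quadrant which meets $t=0$ in the initial interval. We call a solution on $D'$ *regular* if

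- it is smooth up to the boundary of the quadrant;
- $nt$, $\ell t$ and $Kt$ are positive;
- every past inextendible causal curve of the two-metric in $D'$ reaches $t=0$.

**Theorem 4.2.** *For the initial values induced by any admissible data, the following hold.*

*(i) The system (4.6) has a regular solution on $D$, and this solution represents the entire maximal future development.*

*(ii) Every regular solution with these initial values is a restriction of it.*

*Proof.* Part (i) follows from Theorem 4.1 and the derivation of (4.6). For (ii), take a regular solution on $D'$. Define $n$, $\ell$ and the metric by (4.4) and (4.5).

*The constraints.* Put

$$C_1=\ell f-f\kappa+2\sigma_+,\qquad C_2=\ell\psi-P .$$

The first equation of (4.6) shows that

$$[n,\ell]=\sigma_-\ell+\kappa n+E\,\partial_t\tag{4.7}$$

for some function $E$. The first two equations give

$$E=n\left(k-\tfrac12fh\right)-\ell h-\sigma_-\left(k-\tfrac12fh\right)-\kappa h=-h'C_1 .$$

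Commuting $n$ past $\ell$, we find

$$nC_2=\sigma_-C_2+E\,\partial_t\psi\tag{4.8}$$

and

$$nC_1=2\sigma_-\ell f+f\ell\sigma_-+2n\sigma_+-2K\kappa+E\,\partial_tf .$$

Into the last relation we insert

$$\ell\sigma_-=\frac{f\sigma_-}{2r}-2\kappa\sigma_-+8\pi rQZ,\qquad n\sigma_+=-\frac{\sigma_+}r+2\sigma_-\sigma_++8\pi rPZ,$$

$$-2K\kappa=\frac{\ell f+\frac12f^2\sigma_--f\kappa}{r}+8\pi rV'\left(\ell\psi+\tfrac12fQ\right),$$

$$16\pi r\left(P+\tfrac12fQ\right)Z=\frac{4\sigma_+-f^2\sigma_-}{r}-8\pi rV'\left(P+\tfrac12fQ\right).$$

The result is

$$nC_1=\left(2\sigma_-+\frac1r\right)C_1+8\pi rV'C_2+E\,\partial_tf .\tag{4.9}$$

At $t=0$, all derivatives of a solution are fixed by its initial values. They therefore agree with those of the solution in (i), and so $C_1=C_2=0$ there. Equations (4.8) and (4.9) are linear and homogeneous along the ingoing rays, and these reach $t=0$ with $r$ increasing. Hence $C_1=C_2=E=0$ on $D'$.

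Now (4.7) determines the connection of the two-metric. Together with $C_1=0$, it identifies $-\sigma_\pm$ and $-\kappa$ with the components of $\nabla^2r$. So the $AB$ Einstein equations and the wave equation hold for $r>0$. By the Bianchi identity, the defect in the angular equation, multiplied by $dr$, vanishes. Since $dr\ne0$, that equation holds too.

*The centre.* Because all derivatives agree at $t=0$, we may attach to $D'$, smoothly, the past half of the quotient of the maximal development. Smoothness and the first equation of (4.6) force $f=1$ at $r=0$.

Near a point of $r=0$, let $T$ be constant along the integral curves of $\nabla r$ and equal to proper time on $r=0$. The two-metric becomes $-A\,dT^2+f^{-1}dr^2$, with $A=1$ at $r=0$. The field equations include

$$\begin{aligned}
\partial_r[r(1-f)]&=4\pi r^2\left(A^{-1}\psi_T^2+f\psi_r^2+2V\right),\\
\partial_r\ln(A/f)&=8\pi r\left((Af)^{-1}\psi_T^2+\psi_r^2\right),\\
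\partial_r\left(r^2\sqrt{Af}\,\psi_r\right)&=r^2\left[\partial_T\left(\psi_T/\sqrt{Af}\right)+\sqrt{A/f}\,V'\right].
\end{aligned}$$

Let $j$ be odd. Suppose that the Taylor series of $A$, $f$ and $\psi$ at $r=0$ contain no odd power below $r^j$, which is trivially true for $j=1$. The same then holds for $\psi_r^2$, and hence for the three brackets on the right. Integration from $r=0$ improves $j$ to $j+2$.

So all odd Taylor coefficients vanish. By Whitney's theorem [11], $A$, $f$ and $\psi$ are smooth functions of $(T,r^2)$. In Cartesian coordinates with $|\mathbf x|=r$, the metric is

$$-A\,dT^2+d\mathbf x^2+\frac{f^{-1}-1}{r^2}(\mathbf x\cdot d\mathbf x)^2,$$

which is smooth at the centre.

*Maximality.* We now have a smooth solution of (2.1). The symmetry orbits are compact, so inextendible causal curves project to inextendible causal curves. Regularity thus makes $\Sigma$ a Cauchy surface.

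By [10], this solution embeds in the maximal development. The embedding is the identity on $\Sigma$, so it commutes with the rotations and preserves $r$, $f$ and $n$. By (4.2) it also preserves $t$. Hence $D'\subset D$, and the two solutions agree on $D'$. ∎

For polar data $k=1$ on $\Sigma$. The evolution then starts with $\partial_t=K$, as in [2], and $k\ge1$ ever after. Both characteristic speeds, $-1/h$ and $f/(2k-fh)$, are then at most $\max(f,\delta)$ in modulus. In the trapped region both are negative, so an excision boundary of constant $r$ placed there needs no boundary condition.

## 5 Slices that are smooth at the centre

The function $t$ of Section 4 is smooth on $\bar M$ up to $\Gamma$. As a function on $M$, however, it generally has a conical tip there, since $k$ need not equal $h$ on $\Gamma$. We now remove the tip without giving up hyperbolicity.

Near the centre we shall use the mean of an advanced and a retarded time, and near the trapped region a solution of (4.2). The difficulty is that trapped spheres may come arbitrarily close to the centre. The transition region must therefore shrink in response to the solution, and it must do so causally. An auxiliary wave field $W$ will control it.

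Assume that the data are admissible and that $0<f_1\le f\le f_2$ on $\Sigma$. This includes all asymptotically flat polar data.

**The two times.** In (4.1) take $\delta>2f_2$. Let $t_0$ solve (4.2) with $w=t_0+h_0r=\beta r$ on $\Sigma$, where $\beta=\max(4/f_1,h_0)$. In this section $k$ denotes $Kt_0$. On $\Sigma$ we have $nw=0$, so $k=s\beta\ge f\beta/2\ge2$. Lemma 4.1 therefore applies to $t_0$, and $k\ge2$ everywhere. Wherever $f\le\delta/2$, we have $nw=0$ and $\ell w=k$.

Define $\zeta(v)$ to be the value of $w$ on $\Gamma$ for $v\ge0$, and to be $\beta v$ for $v\le0$. It equals $\beta v$ for small positive $v$ as well, so it is smooth, and $\zeta'>0$. Put

$$z=\zeta(u),\qquad t_1=\tfrac12(w+z),\qquad d=t_0-t_1 .$$

Then $\ell z=0$ and $z_-:=nz>0$. By (3.2), $\ell z_-=-\kappa z_-$, and on $\Gamma$ we have $z_-=2k$.

Near $\Gamma$, $t_1=\frac12[\zeta(u)+\zeta(v)]$. This is even under the reflection $u\leftrightarrow v$ through the centre, so it is smooth on $M$. Moreover, $t_1=0$ and $d\ge0$ on $\Sigma$, while $d=0$ on $\Gamma$.

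**The auxiliary field.** Let $\eta$ be smooth, zero near $[f_1,f_2]$, and equal to $1$ outside $(0,\delta/2)$. The function $H=\eta(f)/r$ vanishes near $\Sigma\cup\Gamma$. Write

$$\mathcal D=n\ell-\sigma_-\ell=\ell n+\kappa n,$$

which is $-\frac12$ times the wave operator of the two-metric. By (3.2), (3.4) and (3.5), $\mathcal DH$ is a smooth function of $(r,f,\psi,P,Q)$. Hence so is $S=\sqrt{1+(\mathcal DH)^2}$.

Let $W$ solve the linear wave equation $\mathcal DW=S$, with the Neumann condition on $\Gamma$. In terms of $W_+=\ell W$ and $W_-=nW$, this means

$$nW_+=\sigma_-W_++S,\qquad \ell W_-=-\kappa W_-+S,\qquad W_-=2W_+\ \text{ on }\Gamma .\tag{5.1}$$

Since $S=1$ near $\Gamma$, smooth spherically symmetric Cauchy data give a smooth solution on all of $\bar M$, by reflection.

Fix a smooth unbounded function $\vartheta$ that vanishes on $(-\infty,0]$ and has $0<\vartheta'\le h_0/4$ on $(0,\infty)$. Put

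$$\varepsilon=\vartheta(1/W-r).$$

On $\Sigma$, choose $W>0$ so small that $\varepsilon>d$, and choose $\nu W$ so large that $W_\pm>0$.

Integrating (5.1) first along $n$ and then along $\ell$ gives $W_\pm>0$ everywhere. The same argument applies to $W-H$, which has the same data and satisfies $\mathcal D(W-H)>0$. Hence $W>H$, and

$$0<f<\delta/2\quad\text{on}\quad N:=\{rW\le1\}.\tag{5.2}$$

On $N$, both $r$ and $W$ increase along $\ell$. The past outgoing ray from any point of $N$ therefore stays in $N$. Along it,

$$\ell d=\tfrac12(k-h_0f)\ge\tfrac12 .$$

Thus $d\ge0$ on $N$, and $d>0$ where $rW=1$.

**The time function.** Let $\varphi$ be smooth and concave, with $\varphi(\xi)=\xi$ for $\xi\le1$ and $\varphi$ constant for $\xi\ge2$. Using the familiar device of a regularised maximum, define

$$t=\Theta(t_0,z,W,r):=\begin{cases}t_0-\varepsilon\,\varphi(d/\varepsilon),& rW<1,\\ t_0,& rW\ge1 .\end{cases}\tag{5.3}$$

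For $W>0$, the function $\Theta$ is smooth except on the set $\{rW=1,\ d\le0\}$, which we have just shown to be avoided. We have $t=t_1$ on $\Sigma$ and near $\Gamma$. So $t$ vanishes on $\Sigma$ and is smooth on $M$.

Where $rW\ge1$, the derivatives of $t$ are those of $t_0$, because $\varepsilon$ vanishes to all orders there. Where $rW<1$, set $\xi=d/\varepsilon\ge0$. Then

$$dt=(1-\varphi')\,dt_0+\varphi'\,dt_1-(\varphi-\xi\varphi')\,d\varepsilon .$$

Concavity gives $0\le\varphi'\le1$ and $0\le\varphi-\xi\varphi'\le2(1-\varphi')$. By (5.2) and $W_\pm>0$, we have $\ell\varepsilon\le0$ and $n\varepsilon\le h_0/4$. Therefore

$$\ell t\ge(1-\varphi')\,\ell t_0+\tfrac12\varphi'k>0,\qquad nt\ge\tfrac12(1-\varphi')h_0+\tfrac12\varphi'z_->0 .$$

Since $f>0$ on $N$, also $Kt>0$.

To see that $(t,r)$ is injective, suppose that $r(p)=r(p')$ and $v(p)<v(p')$. If $p'\notin N$, then $t(p')=t_0(p')>t_0(p)\ge t(p)$. If $p'\in N$, then $u(p)\le u(p')$, for otherwise $r$ would strictly increase along the path used in Lemma 4.1. So $p'$ is in the causal future of $p$, and again $t(p)<t(p')$.

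**The evolution system.** Let $y^i=(t_0,z,W,r)$, and put

$$X^i=\left(k-\tfrac12fh,\ 0,\ W_+,\ \tfrac12f\right),\qquad Y^i=(h,\ z_-,\ W_-,\ -1).$$

These are the values of $\ell y^i$ and $ny^i$. With $\Theta_i=\partial\Theta/\partial y^i$, the frame in the coordinates $(t,r)$ is

$$\ell=\Theta_iX^i\,\partial_t+\tfrac12f\,\partial_r,\qquad n=\Theta_iY^i\,\partial_t-\partial_r .\tag{5.4}$$

Take the five equations (4.6), with the operators on the left replaced by these $n$ and $\ell$. Add (5.1) and

$$nt_0=h,\qquad nz=z_-,\qquad nW=W_-,\qquad \ell z_-=-\kappa z_-,\tag{5.5}$$

with $z_-=2k$ on $\Gamma$. This is a closed, diagonal, symmetric hyperbolic system for eleven unknowns. A regular solution is defined as before. We require in addition that it satisfy the two boundary conditions and take values where $\Theta$ is smooth.

For such a solution put $C^i=\ell y^i-X^i$. Equation (4.7) holds again. The symmetry of the Hessian $\Theta_{ij}$ gives

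$$E=-\Theta_{ij}Y^iC^j-\Theta_{t_0}h'C_1 .$$

Equations (4.8) and (4.9) are unchanged. In addition,

$$nC^i=\sigma_-C^i+E\,\partial_ty^i,$$

with the extra term $h'C_1$ on the right when $y^i=t_0$. Also $n(t-\Theta)=0$. So all the constraints vanish, and $t=\Theta$.

The rest of the proof of Theorem 4.2 now applies. After the embedding, $t_0$, $z$ and $W$ solve the same linear problems as in the construction above, so they agree with the functions constructed there. This proves our last theorem.

**Theorem 5.1.** *Let the data be admissible, with $f$ bounded between positive constants on $\Sigma$. Then (5.3) defines a function $t$ that is smooth on $M$, the centre included. It vanishes on $\Sigma$, has timelike gradient, and satisfies $Kt>0$. The pair $(t,r)$ is a global chart of $\bar M$. In this chart the field equations and gauge conditions form a first order symmetric hyperbolic system whose characteristics are the radial light rays. Both conclusions of Theorem 4.2 hold for this system.*

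## 6 Final remarks

The flow lines of the Kodama field can thus serve as time lines in the entire maximal development, even where they are spacelike. The breakdown in [2] is caused by their parametrisation. In the gauges above, the boundary of the maximal regular solution is always the boundary of the maximal development itself.

Theorem 4.1 applies to any matter satisfying the null energy condition, including Yang–Mills–Higgs fields, fluids and Vlasov matter, with any cosmological constant. The first two equations of (4.6) keep their form, with

$$\sigma_+=4\pi rT(\ell,\ell),\qquad \sigma_-=4\pi rT(n,n),\qquad \kappa=\frac{1-f}{2r}-4\pi rT(\ell,n),$$

where the cosmological term is included in $T_{ab}$. Theorems 4.2 and 5.1 have been proved only for the scalar field.

Our results concern the gauge. Existence of the spacetime is taken from [10], and nothing is claimed about the nature of its boundary. Data with antitrapped spheres are not treated, and the smooth slicing requires an untrapped initial surface. As in [2], the equations contain terms in $1/r$ at the centre. We make no claim about numerical stability.

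## Appendix

We prove Proposition 3.1 with a thin outgoing shell, a simple case of Christodoulou's short pulse ansatz [12]. We use one result of Dafermos [13, Theorem 3.1]. It states that, if $V$ is bounded below and $\partial_ur<0$ initially, a first singularity away from the centre must be a limit of trapped spheres in its past.

Choose $b\in C_c^\infty(0,1)$ with

$$\mu:=\exp\left(-8\pi\int b'^2\right)<\tfrac12 .$$

For small $\lambda>0$, take polar data with $P=0$ and $\psi=\lambda^{1/2}\,b\big((1-r)/\lambda\big)$. The Hamiltonian constraint is

$$\partial_rf=\frac{1-f}r-8\pi rf\psi_r^2 .$$

It gives $\mu\le f\le1$ on $\Sigma$, and $f=1$ for $r\le1-\lambda$. It also gives $f(1)\to\mu$ as $\lambda\to0$.

Let $R$ be the triangle $u\le-(1-\lambda)$, $v\le1+3\lambda$ over the interval $1-\lambda\le r\le1+3\lambda$ of $\Sigma$. Let $\gamma$ be its inner side, the outgoing ray from $r=1-\lambda$. By (3.2) and (3.4), $\ell m=4\pi r^2P^2$, so $f\le1$ in $R$.

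As long as $f>0$ in $R$, we have $r\ge1-\lambda$, and $r$ changes by at most $4\lambda$ along each ingoing segment. On such a segment, let $f_\Sigma$ be the initial value of $f$ and put $F=\exp\int\sigma_-|dr|$. Then

$$n(f/F)=-\frac{1-f}{rF}\ge-2 .$$

For $\lambda\le\mu/16$ it follows that

$$f/F\ge f_\Sigma/2,\qquad f\ge\mu/2,\qquad F\le2/\mu .\tag{A.1}$$

By continuity and [13], all of $R$ lies in the development, and (A.1) holds throughout it.

By (3.3), $\ell v=Kv=f_\Sigma F$. Along $\gamma$, therefore,

$$\frac{dr}{dv}=\frac{f}{2f_\Sigma F}\ge\frac14 .$$

So $\gamma$ reaches $r=1$ at a point $p\in R$.

Next, (3.5) gives $n(rP)=\sigma_-rP-\frac12fQ$. The bound on $F$ bounds $\int Q^2|dr|$ uniformly in $\lambda$. The Cauchy–Schwarz inequality then gives $P=O(\lambda^{1/2})$ in $R$. Integrating $\ell m=4\pi r^2P^2$ along $\gamma$, we find $m(p)=O(\lambda^2)$. Thus $B(p)\to1$, while $B_0\to1/\mu$ at $r=1$. By (3.6),

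$$\limsup_{\lambda\to0}\,(B+C)(p)\le2-1/\mu<0 .\tag{A.2}$$

The Kodama flow line $r=1$ from $\Sigma$ to $p$ is timelike and lies in $R$. Since $Kv\ge\mu$, its length in $\tau$ is at most $3\lambda/\mu$. If $Kt=k(t,r)$, then (3.3) gives

$$K\left(\frac{nt}{k}\right)=-\sigma_--\frac{\partial_rk}{k}.$$

On $\Sigma$ we have $nt/k=1/f=B+C$. Comparison with $K(B+C)=-\sigma_-$ shows that $nt/k=B+C+O(\lambda)$ at $p$. By (A.2), $nt$ changes sign along the flow line when $\lambda$ is small. It does so at a sphere where $f\ge\mu/2$. ∎
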